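# Hedging Points in Make-to-Stock Queues: When Are They Optimal?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A machine that makes several products to stock must decide when to idle and what to produce. The standard policy uses a hedging point, that is, one target level for each product, together with a monotone switching curve. Ha proved in 1997 that this structure is optimal for two products with equal production rates. Whether it extends to unequal rates, or to more products, has remained open. We show that it extends to neither. For every other vector of production rates, there are demand rates and linear costs under which every hedging-point policy has strictly suboptimal average cost. We also show that, under discounting, the optimal switching rule for two products need not be monotone. Finally, we show that unequal rates do no harm to the switching curve when the idling decision is removed.

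## I. Introduction

Many production systems use one machine to keep several products in stock. Both inventory and shortages are costly, so the controller must decide whether to work and, if so, on which product. The usual prescription is a *hedging point*. Each product has a target level, the machine works only on products that are below target, and it idles exactly when all targets are met.

Consider a quick product 1 and a slow product 2. Suppose that one unit of product 2 is worth holding, while one unit of product 1 is just short of being worth holding. A demand now removes the unit of product 2. With both shelves empty, the next two demands may have to compete for the machine. The fastest way to reduce this risk is to make a unit of product 1, although the machine would not make that unit if it were otherwise idle. A hedging point forbids such a detour. Can the detour be strictly profitable? We show that it can, and we determine the production rates for which this happens.

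### A. Related Work

The multiclass make-to-stock queue was studied by Zheng and Zipkin [2] and, in heavy traffic, by Wein [3]. Veatch and Wein [4] and Peña Perez and Zipkin [5] developed index rules that operate below a hedging point.

The closest work is that of Ha [6]. For two products with equal production rates and discounted cost, he proved that a hedging point with a monotone switching curve is optimal. For unequal rates he obtained a priority rule in part of the state space. De Véricourt, Karaesmen and Dallery [7] extended this partial characterization, and Veatch and de Véricourt [8] studied when no stock should be held. Chen [9] proved hedging-point optimality in a different two-product model, with periodic review and divisible production. For the queueing model, the general structure has served as a working hypothesis. To our knowledge, neither a proof nor a counterexample has appeared.

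Hsu et al. [1] study when a relay should wait for a coding opportunity. They examine the difference between the values of acting and waiting, and they derive thresholds from submodularity and subconvexity of the value function. The method belongs to the line of work of Hajek [10] and Koole [11]. In Section VI, rate-weighted versions of these inequalities yield a switching curve. For Theorem 5, we tune the costs until acting and waiting tie, and show that a hedging point then *forces* an inequality on the value function. Using linear perturbations to expose a failed exchange inequality is familiar from valuated matroids and discrete convex analysis [12], [13].

### B. Main Results

The structure in question has two parts.

- **(H)** Some hedging-point policy is optimal.
- **(M)** With two products, if it is optimal to make product $i$ in some state, then it remains optimal when the stock of product $i$ is one unit lower.

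We first consider the long-run average cost. Fix any $N\ge2$ and any production rates, excluding only Ha's case $N=2$, $\mu_1=\mu_2$. Theorem 5 gives demand rates and an open set of linear costs for which (H) fails. It covers rates that differ by an arbitrarily small amount, as well as three or more products with identical rates.

We then consider the discounted cost. For every discount rate, Theorem 8 gives two-product systems in which (M) fails. As the stock of product 2 rises through $0,1,2,3$, the unique optimal actions are to make product 2, make product 1, make product 2, and idle.

Lastly, Proposition 9 shows that the switching curve is monotone for arbitrary rates in a make-to-order system with convex costs.

**Contributions.** We settle the question of hedging-point optimality in the negative for every choice of production rates not covered by [6], and we disprove monotone switching for unequal rates. These are statements about exact optimality. Theorem 5 uses light traffic and nearly tied costs, and we do not claim that the loss from a hedging point is large. Theorem 8 uses a large ratio of production rates.

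## II. System Overview

### A. System model

One machine makes $N$ products. Unit demands for product $i$ arrive as a Poisson process of rate $\lambda_i>0$, and production times are exponential with rate $\mu_i>0$. All these are independent. Production can be preempted, and there are no setups. We write $\rho_i=\lambda_i/\mu_i$ and assume $\rho=\sum_i\rho_i<1$.

Unmet demand is backordered. The state is the net inventory $x\in\mathbb Z^N$, and cost accrues at rate

$$c(x)=\sum_i\left(h_ix_i^++b_ix_i^-\right),\qquad h_i,b_i>0.$$

Here $t^+=\max(t,0)$ and $t^-=\max(-t,0)$. Vectors are ordered coordinatewise, and $e_i$ is the $i$th unit vector.

### B. Markov Decision Process Model

Action $a\in\{1,\dots,N\}$ makes product $a$, and action $0$ idles. The generator is

$$L^af(x)=\sum_i\lambda_i\big(f(x-e_i)-f(x)\big)+\mu_a\big(f(x+e_a)-f(x)\big),$$

where the last term is absent for $a=0$. Policies may use the whole history, randomize, and split the machine's effort.

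A *hedging-point policy with point $s\in\mathbb Z^N$* operates on $\{x\le s\}$. It idles at $s$. In every other state it works at full effort on products with $x_i<s_i$, chosen by an arbitrary rule. We call these actions *allowed*.

Table I lists the main notation. The letter $K$ denotes a constant that may change from line to line.

**Table I: Notation**

| Symbol | Meaning |
|---|---|
| $W_s(x)$ | Expected work needed to reach $s$, namely $\sum_i(s_i-x_i)/\mu_i$ |
| $\tau$ | First time the state equals $s$ |
| $C_s(x)$ | Infimum of $\mathbb E_x\int_0^\tau c\,dt$ over policies with point $s$ |
| $g(s)$ | Least average cost of a policy with point $s$ |
| $V_s(x)$ | Relative value function for the point $s$ |

## III. What Does a Hedging Point Require of the Value Function?

We first record the optimality equation for a fixed point $s$.

**Lemma 1.** *We have*

$$g(s)=(1-\rho)\Big(c(s)+\sum_i\lambda_iC_s(s-e_i)\Big).\tag{1}$$

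*The function $V_s=C_s-g(s)W_s/(1-\rho)$ has at most quadratic growth, vanishes at $s$, and satisfies*

$$g(s)=\min_{a\text{ allowed}}\big[c(x)+L^aV_s(x)\big],\qquad x\le s.\tag{2}$$

*A stationary policy that attains the minimum has average cost $g(s)$.*

*Proof.* Write $W=W_s$. Every allowed action at $x\ne s$ satisfies $L^aW=-(1-\rho)$. Expanding powers gives, for $k\ge1$,

$$L^aW^{k+1}\le-(1-\rho)W^k+K.\tag{3}$$

Hence every policy with point $s$ satisfies

$$\mathbb E_x\tau=\frac{W(x)}{1-\rho},\qquad \mathbb E_x\int_0^\tau W^k\,dt\le K\big(1+W(x)^{k+1}\big).\tag{4}$$

For fixed $k$ and fixed production rates, the constants are uniform over $\rho\le1/2$.

It follows that $C_s$ has at most quadratic growth. It is the value of a problem with nonnegative costs and finitely many actions, so $\min_a[c+L^aC_s]=0$ at every $x\ne s$ [14, Ch. 7]. Define $g(s)$ temporarily by (1). Then (2) holds at $x\neq s$ by the drift of $W$, and at $x=s$ by (1).

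Whatever the scheduling rule, the unfinished work evolves as in a stable M/G/1 queue, and $W$ is its conditional mean. All moments of $W$ are therefore bounded in time. Dynkin's formula and (2) now show that no policy with point $s$ has average cost below the right side of (1), and that a minimizing policy attains it. ∎

Suppose that two nested hedging points are equally good. The next lemma shows that they can be optimal only if their value functions satisfy an exchange inequality: the detour through the higher point must never be cheaper than the direct route to the lower one.

**Lemma 2.** *Let $s\le s'$ be distinct points with $g(s)=g(s')=g$. Suppose that some $u\le s$ satisfies*

$$V_{s'}(u)-V_{s'}(s)<V_s(u).\tag{5}$$

*Then some stationary policy has average cost strictly less than $g$.*

*Proof.* Define $f=V_s+V_{s'}(s)$ on $\{x\le s\}$, and let

$$D=\{x\le s: f(x)\le V_{s'}(x)\}.$$

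Then $s\in D$ and $u\notin D$. On $\{x\le s'\}$, put $V=f$ on $D$ and $V=V_{s'}$ elsewhere. Thus $V\le V_{s'}$ everywhere, and $V\le f$ on $\{x\le s\}$.

Consider the policy that uses a minimizer of (2) for $s$ on $D$, and a minimizer of (2) for $s'$ elsewhere. Let $L$ be its generator. Transitions from $D$ stay in $\{x\le s\}$, so $c+LV\le c+Lf=g$ on $D$. Outside $D$ we have $c+LV\le c+LV_{s'}=g$.

A sequence of demands leads from $s$ to $u$. Hence there are $x^\circ\in D$ and $i$ with $x^\circ-e_i\notin D$. Since $V(x^\circ-e_i)<f(x^\circ-e_i)$, we have $c+LV<g$ at $x^\circ$.

The policy idles only at $s$ and $s'$. Inequality (3) therefore holds for $W_{s'}$ after enlarging $K$, and the chain reaches $\{s,s'\}$ from every state. Demands lead from both of these states to $x^\circ$. Consequently there is a unique stationary distribution $\pi$, it has all moments, and $\pi(x^\circ)>0$. The average cost is $\pi(c)=\pi(c+LV)<g$. ∎

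## IV. Structure of the Average-Optimal Policy: No Hedging Point

We now construct systems to which Lemma 2 applies. Fix the production rates and numbers $r_i>0$. For small $\varepsilon>0$, set

$$\rho_i=\varepsilon r_i,\qquad b_i=\frac1{\mu_i},\qquad h_i=\frac{\varepsilon r_i}{\mu_i}+\varepsilon^2\eta_i.\tag{6}$$

To first order, holding one unit of a product costs the same as holding none. The parameters $\eta_i$ decide between these options at second order. All $O(\cdot)$ terms in this section are uniform for $\eta$ in a bounded set.

### A. Preliminary results

For $z\in\{0,1\}^N$, let $A=\{i:z_i=0\}$ and $\rho_A=\sum_{i\in A}\rho_i$. Define

$$\tilde c(z)=\sum_ih_iz_i+\frac{\sum_{i\in A}\lambda_i/\mu_i^2}{1-\rho_A}.$$

The last term is the Pollaczek–Khinchine mean workload of the products that have no stock. By (6),

$$\tilde c(z)=\varepsilon\sum_i\frac{r_i}{\mu_i}+\varepsilon^2F(z)+O(\varepsilon^3),\tag{7}$$

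where

$$F(z)=\sum_i\eta_iz_i+\Big(\sum_{i\in A}\frac{r_i}{\mu_i}\Big)\Big(\sum_{i\in A}r_i\Big).$$

For $z\le s$ in the cube $\{0,1\}^N$, define shortest-path values by $v_s(s)=0$ and

$$v_s(z)=\min_{i:\,z_i<s_i}\left[\frac{F(z)-F(s)}{\mu_i}+v_s(z+e_i)\right].\tag{8}$$

**Lemma 3.** *For $z\le s$ in $\{0,1\}^N$,*

$$g(s)=\tilde c(s)+O(\varepsilon^3),\qquad V_s(z)=\varepsilon^2v_s(z)+O(\varepsilon^3).$$

*Proof.* We construct an approximate solution of (2). For $x\le s$, write $z=x^+$ and $y=x^-$, and let $A$ correspond to $z$. Put

$$w=\sum_i\frac{y_i}{\mu_i},\qquad Q(y)=\frac12\Big(w^2+\sum_i\frac{y_i}{\mu_i^2}\Big),\qquad \tilde V(x)=\frac{Q(y)}{1-\rho_A}+\varepsilon^2v_s(z).$$

Either $w=0$ or $w\ge1/\max_i\mu_i$, so $Q\le Kw^2$. Also,

$$Q(y+e_i)-Q(y)=\frac w{\mu_i}+\frac1{\mu_i^2},\qquad Q(y-e_i)-Q(y)=-\frac w{\mu_i}.$$

A demand for $i\in A$ increases $y_i$. A demand for $i\notin A$ occurs at rate $O(\varepsilon)$ and changes $\tilde V$ by $O(\varepsilon w^2+\varepsilon^2)$. Since $c(x)=\sum_ih_iz_i+w$, we obtain

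$$c+L^a\tilde V=\tilde c(z)+\frac w{1-\rho_A}+P_a+O(\varepsilon^3+\varepsilon^2w^2).$$

The production term is $P_0=0$ and, for an allowed $a\geq 1$,

$$P_a=\begin{cases}-w/(1-\rho_A),&x_a<0,\\ \varepsilon^2\mu_a\big(v_s(z+e_a)-v_s(z)\big)+O(\varepsilon w^2),&x_a=0.\end{cases}$$

Let $\gamma=\tilde c(s)$. We claim that

$$\Big|\min_{a\text{ allowed}}\big[c+L^a\tilde V\big]-\gamma\Big|\le K(\varepsilon^3+\varepsilon^2w^3).\tag{9}$$

**Case (i): $w=0$.** The claim follows from (7) and (8).

**Case (ii): $w>0$.** By (7), $\tilde c(z)=\gamma+O(\varepsilon^2)$. Making a backordered product is allowed and gives $\gamma+O(\varepsilon^2w^3)$. Any other allowed action gives at least $\gamma+w-K\varepsilon w^2-K\varepsilon^2w^3$. The inequality $w-K\varepsilon w^2\ge-K^2\varepsilon^2w^3$ then proves the claim.

Apply Dynkin's formula up to $\tau$, using any policy for the lower bound and a minimizer in (9) for the upper bound. This is justified by (4), and it yields

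$$\Big|C_s(x)-\frac{\gamma W_s(x)}{1-\rho}-\tilde V(x)\Big|\le K\sup\mathbb E_x\int_0^\tau(\varepsilon^3+\varepsilon^2w^3)\,dt,\tag{10}$$

where the supremum is over policies with point $s$.

Since $w\le W_s$, the right side is $O(\varepsilon^2)$ whenever $\sum_i(s_i-x_i)\le N+1$. If $x$ is in the cube, then $w=0$ until the first demand. That demand precedes $\tau$ with probability at most $\sum_i\lambda_i\,\mathbb E_x\tau=O(\varepsilon)$, and it leaves a total shortfall of at most $N+1$. Thus the right side of (10) is $O(\varepsilon^3)$ on the cube.

Now substitute (10) at the states $s-e_i$ into (1). As $\lambda_i=O(\varepsilon)$,

$$g(s)=(1-\rho)\big[c(s)+L^0\tilde V(s)\big]+\rho\gamma+O(\varepsilon^3)=\gamma+O(\varepsilon^3).$$

The formula for $V_s$ follows from this estimate and (10). ∎

**Lemma 4.** *For all sufficiently small $\varepsilon$, the infimum of $g$ over $\mathbb Z^N$ is attained in $\{0,1\}^N$.*

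*Proof.* If some $s_i<0$, then $g(s)\ge b_i=1/\mu_i$, whereas $g=O(\varepsilon)$ on the cube.

Otherwise, consider a stationary policy attaining $g(s)$. By flow balance, it works on product $i$ for a fraction $\rho_i$ of the time and idles for a fraction $1-\rho$. A product with $s_i=0$ is backordered whenever it is being made, so it costs at least $b_i\rho_i=\varepsilon r_i/\mu_i$. A product with $s_i\ge1$ costs at least $(1-\rho)h_is_i$.

If some $s_j\ge2$, it follows, uniformly in $s$, that

$$g(s)\ge\varepsilon\sum_i\frac{r_i}{\mu_i}+\varepsilon\min_j\frac{r_j}{\mu_j}-O(\varepsilon^2).$$

By Lemma 3 and (7), this exceeds the values of $g$ on the cube. ∎

### B. Main result

**Theorem 5.** *Let $N\ge2$ and $\mu_1,\dots,\mu_N>0$. Suppose that $N\ge3$ or $\mu_1\ne\mu_2$. Then there are demand rates with $\rho<1$, and a nonempty open set of costs $(h,b)$, for which some stationary policy has average cost strictly less than $\inf_sg(s)$.*

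*Proof.* If the rates are not all equal, relabel the products so that $\mu_1>\mu_2$, and set $I=\{1,2\}$. Otherwise set $I=\{1,2,3\}$. The numbers $r_i$ for $i\in I$, and a number $\delta>0$, are chosen at the end.

For $i\notin I$, take $r_i=1$. Take $\eta_i$ so large that changing $z_i$ from $0$ to $1$ always increases $F$ by at least $1$.

Let $s'$ be the indicator vector of $I$, and let $s=s'-e_1$. For $z\le s'$ in the cube, write $B=\{i\in I:z_i=0\}$. Expanding $F$ gives

$$F(z)-F(s')=\sum_{i\in B}d_i+\sum_{\substack{i<j\\ i,j\in B}}\kappa_{ij},\qquad \kappa_{ij}=r_ir_j\Big(\frac1{\mu_i}+\frac1{\mu_j}\Big)>0.\tag{11}$$

Each $d_i$ equals $-\eta_i$ plus a constant, so the $d_i$ can be chosen freely. Set $d_i=\delta$ for $i\in I\setminus\{1\}$. When $d_1=0$, the only minimizers of $F$ on the cube are $s$ and $s'$.

By Lemma 3, uniformly for $d_1\in[-1,1]$,

$$g(s)-g(s')=\varepsilon^2d_1+O(\varepsilon^3).$$

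The left side is continuous in $d_1$, because each $C_s(x)$ and $C_{s'}(x)$ is a finite concave function of $h_1>0$. For small $\varepsilon$, we can therefore choose $d_1=O(\varepsilon)$ so that $g(s)=g(s')$ exactly. By Lemmas 3 and 4, this common value is the infimum of $g$ over all hedging points.

It remains to verify (5) at $u=0$. Replacing $d_1$ by $0$ changes the values (8) by $O(\varepsilon)$, and then $v_{s'}(s)=0$. By Lemma 3, it suffices to show that $v_{s'}(0)<v_s(0)$ when $d_1=0$.

**Case (i): $\mu_1>\mu_2$.** Take $r_1=r_2=1$. The only route from $0$ to $s$ makes product 2. One route to $s'$ makes product 1 and then product 2. Hence

$$v_s(0)=\frac{\delta+\kappa_{12}}{\mu_2},\qquad v_{s'}(0)\le\frac{\delta+\kappa_{12}}{\mu_1}+\frac\delta{\mu_2}.$$

The second quantity is smaller whenever $0<\delta<\kappa_{12}(\mu_1/\mu_2-1)$.

**Case (ii): all rates equal $\mu$.** Take $(r_1,r_2,r_3)=(2,1,1)$, so that $\kappa_{12}=\kappa_{13}=4/\mu$ and $\kappa_{23}=2/\mu$. Write $F_0=F(0)-F(s')$. Both routes to $s$ have the same cost. For $s'$, use the order $1,2,3$. Then

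$$\mu v_s(0)=F_0+\delta+\kappa_{12},\qquad \mu v_{s'}(0)\le F_0+(2\delta+\kappa_{23})+\delta.$$

The second quantity is smaller whenever $0<\delta<1/\mu$.

In both cases Lemma 2 supplies the required policy for small $\varepsilon$. Finally, multiplying each cost coefficient by a factor in $[1-\zeta,1+\zeta]$ multiplies the cost of every policy by a factor in the same interval. The strict inequality therefore holds on an open set of costs. ∎

For an illustration, take $(\mu_1,\mu_2)=(2,1)$ and $\delta=1/2$. At the states $(1,1)$, $(0,1)$, $(1,0)$ and $(0,0)$, the function $F-F(s')$ takes the values $0$, $0$, $1/2$ and $2$. From empty shelves, the direct route to $(0,1)$ costs $2$. The detour through $(1,0)$ to $(1,1)$ costs $2/2+1/2=3/2$.

## V. Structure of the Discount-Optimal Policy: No Monotone Switching

Let $N=2$, fix a discount rate $\alpha>0$, and let $V$ be the optimal discounted cost. Define the advantage of making product $i$ over idling by

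$$p_i(x)=\mu_i\big(V(x)-V(x+e_i)\big),$$

and put $M=\max(0,p_1,p_2)$. The standard optimality equation [14] is

$$\alpha V=c+L^0V-M.$$

An action is optimal exactly when it attains $M$, with the value $0$ corresponding to idling.

Let $m_i(x_i)$ equal $\mu_ib_i$ for $x_i<0$ and $-\mu_ih_i$ for $x_i\ge0$. Taking differences in the optimality equation gives

$$\alpha p_i(x)=m_i(x_i)+L^0p_i(x)+\mu_i\big(M(x+e_i)-M(x)\big).\tag{12}$$

Directly from the definitions,

$$\mu_1\big(p_2(x+e_1)-p_2(x)\big)=\mu_2\big(p_1(x+e_2)-p_1(x)\big).\tag{13}$$

Using the same controls from neighboring states shows that $|p_i|\le\mu_i\max(h_i,b_i)/\alpha$.

### A. Proof overview

We let product 1 become very quick. Product 2 then determines a price for machine time, and product 1 buys time at this price, as in inventory models with Markovian prices [15].

While product 2 has a stock of $0$, $1$ or $2$, the discounted price rises slightly faster than the holding cost of product 1 accrues. This favors making product 1 early. Early production is unfavorable when product 2 is backordered, and also when it has reached its target of $3$. The levels $0$ and $2$ are adjacent to these unfavorable states, while the level $1$ is not. We choose the costs so that this difference determines the action.

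### B. Main results and proofs

Fix $\lambda_2<\mu_2$ and $h_2>0$. Let $U$ be the optimal discounted cost for product 2 alone, and let $P(j)=\mu_2(U(j)-U(j+1))$.

**Lemma 6.** *The cost $b_2>0$ can be chosen so that $P(j)>0$ for $j\le2$, $P(j)<0$ for $j\ge3$, and $\lambda_2P(2)=\mu_2h_2/2$.*

*Proof.* The one-product version of (12) is

$$(\alpha+\lambda_2)P(j)=m_2(j)+\lambda_2P(j-1)+\mu_2\big(P^+(j+1)-P^+(j)\big).\tag{14}$$

We construct a bounded solution. Set $P(2)=\mu_2h_2/(2\lambda_2)$. For $j\ge3$, define

$$P(j)=\frac{\lambda_2P(j-1)-\mu_2h_2}{\alpha+\lambda_2}<0.$$

Solving (14) at $j=2,1,0$ successively gives $P(-1)>P(0)>P(1)>P(2)$.

Let $\xi\in(0,1)$ solve $\lambda_2\xi^2-(\alpha+\lambda_2+\mu_2)\xi+\mu_2=0$. Put

$$\bar P=\frac{P(-1)-\xi P(0)}{1-\xi}>P(0),\qquad b_2=\frac{\alpha\bar P}{\mu_2}.$$

Then $P(j)=\bar P-(\bar P-P(0))\xi^{-j}$, for $j\le0$, is positive, agrees with $P(0)$ and $P(-1)$, and solves (14) for $j<0$.

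Summing $-P/\mu_2$ and choosing the additive constant yields a solution of the one-product optimality equation with linear growth. By the standard verification argument, this solution is $U$. ∎

Use this value of $b_2$, and put

$$\nu=\lambda_2+\mu_2,\qquad f_0=\mu_2h_2/4,\qquad f_1=\mu_2(b_2+h_2).$$

Choose $\lambda_1$ and $\theta$ so that

$$\frac{\nu^2f_1}{\lambda_1^2}<\theta<\frac{\lambda_2f_0}{\alpha+\lambda_1+\nu}.\tag{15}$$

This is possible for all large $\lambda_1$, and it implies $\theta<f_0$. Finally, set

$$b_1=\frac{\mu_2b_2}{\mu_1},\qquad h_1=\frac{\mu_2h_2-\theta}{\mu_1}.\tag{16}$$

We let $\mu_1\to\infty$. The functions $p_1$ remain uniformly bounded, and eventually $\rho<1$. Let $\mathcal G$ act on the second coordinate by

$$\mathcal G\phi(j)=\lambda_2\big(\phi(j-1)-\phi(j)\big)+\mu_2\mathbf 1_{\{j\le2\}}\big(\phi(j+1)-\phi(j)\big).$$

**Lemma 7.** *Every sequence $\mu_1\to\infty$ has a subsequence along which, pointwise,*

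$$p_2(x)\to P(x_2),\qquad p_2^+-p_1\to R,\qquad \mu_1(p_1-p_2^+)^+\to k.$$

*The function $R$ is bounded, $R,k\ge0$, and $Rk=0$. There is an $n_0$ such that $k(x)=0$ for $x_1\ge n_0$. Moreover,*

$$(\alpha+\lambda_1)R(x)=\lambda_1R(x-e_1)+\mathcal GR(x)+f(x)+k(x)-k(x+e_1),\tag{17}$$

*where $f\le0$ for $x_1<0$, and, for $x_1\ge0$,*

$$f(x)=-\theta\ \text{ if }x_2\in\{0,1,2\},\qquad f_0\le f(x)\le f_1\ \text{ otherwise.}$$

*Proof.* Ignoring the costs of product 1 gives $V(x)\ge U(x_2)$. Never making product 1 gives $V(x)\le U(x_2)+O(1/\mu_1)$ for each fixed $x$. Hence $p_2(x)\to P(x_2)$.

Next, let $x_1\ge0$, and use from $x$ the optimal controls for $x+e_1$. The missing unit saves holding cost at least until demand number $x_1+1$ for product 1. Therefore

$$\alpha p_1(x)\le-\mu_1h_1+\mu_1(h_1+b_1)\Big(\frac{\lambda_1}{\lambda_1+\alpha}\Big)^{x_1+1}.$$

By (16), there is an $n_0$, independent of $\mu_1$, such that $p_1(x)<0$ for $x_1\ge n_0$.

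Write $\hat k=\mu_1(p_1-p_2^+)^+$, so that $M=p_2^++\hat k/\mu_1$. At each fixed state, $p_2$ eventually has the sign of $P$. Equations (12) and (13) then give

$$(\alpha+\lambda_1)p_1(x)=\lambda_1p_1(x-e_1)+\mathcal Gp_1(x)+m_1(x_1)+\hat k(x+e_1)-\hat k(x).\tag{18}$$

The increments of $\hat k$ in (18) are bounded, and $\hat k=0$ for $x_1\ge n_0$. Thus $\hat k(x)$ stays bounded for every $x$, and a diagonal argument provides the limits. Since $\hat k/\mu_1\to0$, we have $R\ge0$. If $R(x)>0$, then $\hat k(x)$ is eventually zero, so $Rk=0$.

Substituting $\lim p_1=P^+-R$ into (18) gives (17), with

$$f(x)=(\alpha-\mathcal G)P^+(x_2)-m_1(x_1).$$

By (14), $(\alpha-\mathcal G)P^+(j)$ equals $\mu_2b_2$ for $j<0$, $-\mu_2h_2$ for $0\le j\le2$, $-\mu_2h_2/2$ for $j=3$, and $0$ for $j\ge4$. The stated properties of $f$ follow from (16) and $\theta<f_0$. ∎

**Theorem 8.** *For the parameters above and all sufficiently large $\mu_1$, the optimal action is unique in each of the following states.*

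| State | $(0,0)$ | $(0,1)$ | $(0,2)$ | $(0,3)$ |
|---|---|---|---|---|
| Optimal action | make 2 | make 1 | make 2 | idle |

*In particular, property (M) fails.*

*Proof.* It suffices to show, for every limit in Lemma 7, that $R(0,j)>0$ for $j=0,2,3$, and that $k(0,1)>0$. Indeed, these inequalities and the signs of $P$ give the four actions along the subsequence, and hence for all large $\mu_1$.

Note that $\mathcal GR+\nu R$ is a nonnegative combination, with total weight $\nu$, of values of $R$ having the same first coordinate.

**Case (i): $x_2\in\{-1,3\}$.** We use downward induction on $x_1\ge0$, starting from $n_0$. If $k(x+e_1)=0$, then (17) gives

$$R(x)\ge\frac{f_0}{\alpha+\lambda_1+\nu}>0.\tag{19}$$

Hence $k(x)=0$, and the induction continues. Thus (19) holds for all $x_1\ge0$.

**Case (ii): $x_2\in\{0,2\}$.** We use the same induction. The state has a neighbor covered by (19), which is entered at rate at least $\lambda_2$. If $k(x+e_1)=0$, then

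$$(\alpha+\lambda_1+\nu)R(x)\ge\frac{\lambda_2f_0}{\alpha+\lambda_1+\nu}-\theta>0$$

by (15). Therefore $R(x)>0$ and $k(x)=0$ for all $x_1\ge0$.

**Case (iii): $x=(0,1)$.** We first bound $R$ from above. Wherever $R(x)>0$, we have $k(x)=0$, so (17) gives

$$(\alpha+\lambda_1+\nu)R(x)\le\lambda_1R(x-e_1)+\nu\sup_jR(x_1,j)+f(x).\tag{20}$$

Taking the supremum over $x_1<0$, where $f\le0$, shows that $R=0$ on that set. Taking the supremum over $x_1=0$ then gives $\sup_jR(0,j)\le f_1/\lambda_1$. Since $f(0,0)=f(0,2)<0$, another application of (20) yields

$$R(0,0),\ R(0,2)\le\frac{\nu f_1}{\lambda_1^2}.$$

Finally, (17) at $(0,1)$ and (15) give

$$k(0,1)\ge\theta-\lambda_2R(0,0)-\mu_2R(0,2)\ge\theta-\frac{\nu^2f_1}{\lambda_1^2}>0.\qquad∎$$

## VI. Extensions

Theorem 8 raises the question of whether unequal rates alone destroy monotonicity. To answer it, we consider a make-to-order system, where there is no reason to idle while work is present. Here the induction of [1] goes through once the inequalities are weighted by the rates. The equal-rate argument is classical [10], [11], and a related weighting appears in [9]. We include the proof to identify the cause of the failures above.

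The state is now the backlog $y\in\mathbb Z_+^2$. The cost rate is $c_1(y_1)+c_2(y_2)$, where each $c_i$ is nonnegative, nondecreasing, convex and of polynomial growth. For a function $V$, define $p_i(y)=\mu_i(V(y)-V(y-e_i))$ if $y_i\ge1$, and $p_i(y)=0$ otherwise. Put $\Phi=p_1-p_2$.

**Proposition 9.** *For arbitrary $\mu_1,\mu_2$, the optimal discounted cost has the following properties.*

1. *Both $p_1$ and $p_2$ are nonnegative and nondecreasing in each coordinate.*
2. *$\Phi$ is nondecreasing in $y_1$ and nonincreasing in $y_2$.*

*Hence a monotone switching curve is optimal.*

*Proof.* The functions with these properties form a closed convex cone that contains the cost function. Uniformized value iteration from zero converges to the optimal cost. Each step is a positive combination of the cost, the shifts $V(\cdot+e_i)$, and

$$\hat V=(\mu_1+\mu_2)V-\max(p_1,p_2).$$

It suffices to show that these operations preserve the cone.

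The shift by $e_1$ replaces $p_1(y)$ by $p_1(y+e_1)\mathbf 1_{\{y_1\ge1\}}$ and $p_2(y)$ by $p_2(y+e_1)$. Both properties are preserved; on the boundary, use $-p_2(1,y_2)\le\Phi(1,y_2)\le\Phi(2,y_2)$. The other shift is symmetric.

For $\hat V$, let $y_1\ge1$ and $y'=(y-e_2)^+$. The analogue of (13) is

$$\mu_1\big(p_2(y)-p_2(y-e_1)\big)=\mu_2\big(p_1(y)-p_1(y')\big).$$

Writing $\max(p_1,p_2)=p_2+\Phi^+$, we obtain $\hat p_1(y)=X+\mu_1\Phi^+(y-e_1)$, where

$$X=\mu_1\min\{p_1(y),p_2(y)\}+\mu_2p_1(y').$$

Let $Y=\mu_1p_1(y-e_1)+\mu_2p_1(y)$. Then $Y-X=\mu_1(\Phi(y-e_1)+\Phi^-(y))$. Since $\Phi(y-e_1)\le\Phi(y)$, checking the two signs of $\Phi(y)$ shows that $\hat p_1=\max(X,Y)$. Both $X$ and $Y$ are nonnegative and nondecreasing. By symmetry, property 1 follows.

Subtracting the expressions for $\hat p_1$ and $\hat p_2$ gives

$$\hat\Phi(y)=\mu_1\big[\Phi^+(y-e_1)-\Phi^-(y)\big]+\mu_2\big[\Phi^+(y)-\Phi^-(y-e_2)\big].$$

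This also holds on the axes if terms outside $\mathbb Z_+^2$ are read as zero. Every signed term is nondecreasing in $y_1$ and nonincreasing in $y_2$, which proves property 2.

When both queues are nonempty, it is optimal to make product 1 if $\Phi\ge0$ and product 2 otherwise. ∎

## VII. Conclusion

We have examined whether the known structure of the two-product, equal-rate make-to-stock queue holds more generally. It does not: for every other vector of production rates, hedging-point policies can be strictly suboptimal, and with unequal rates the switching rule can fail to be monotone. Both effects arise because a product can be worth making during congestion even when it is not worth making during idle time. It remains open how large the relative loss of the best hedging-point policy can be, and whether monotone switching fails when the two rates are close.
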